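# Quantum Evolutions Compatible with a Classical Subquantum Kinetics

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that quantum mechanics, with or without spin, is the hydrodynamics of a classical gas of subquantum particles. We determine when the distribution function of this gas can be nonnegative. For a free or isotropically trapped particle in at most three dimensions, we prove that a density which is log-concave at all times belongs to a Gaussian packet. Hence only Gaussians arise from a gas of locally bounded temperature, whatever the collisions are. If the temperature may diverge at nodes, further localized packets appear, built from Hermite polynomials and finite reflection groups. We classify them in one and two dimensions, in three dimensions apart from the case of a single nodal plane, and in every dimension for packets released from rest. One explicit conservative collision operator realizes all these packets.

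## I. Introduction

Since Madelung wrote the Schrödinger equation as a fluid equation [1], it has been natural to ask whether this fluid is made of particles. Kaniadakis [2,3] proposed that it is a classical gas of monads, whose collisions conserve number, momentum and energy. In units $\hbar=m=1$, the quantum potential is produced by the velocity covariance

$$\sigma_{ij}=-\tfrac14\,\partial_i\partial_j\ln\rho,\qquad \rho=|\psi|^2. \tag{1}$$

Ref. [3] extends the scheme to electromagnetic fields and spin. It presupposes a distribution with this covariance, and leaves the collision integral undetermined.

Two questions follow. Which quantum evolutions have such a distribution? Which collision integral produces them?

A covariance must be positive semidefinite, and (1) need not be. This goes back to Moyal [4], who obtained (1) as the local covariance of the Wigner function. Feyereisen [5] discussed its bearing on subquantum theories, and other limitations of kinetic derivations are examined in [6]. The inverse kinetic theory of [7] avoids the difficulty by using spatially uniform temperatures and a mean-field force.

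The closest rigidity result is the theorem of Hudson, Soto and Claverie [8,9]: a pure state with nonnegative Wigner function is Gaussian. Cerf et al. [10] recently gave a one-dimensional version in terms of the complex zeros of $\psi$. Neither settles our problem, because the monad distribution shares only its first two moments with the Wigner function.

The purpose of this paper is to show that these two moments are already decisive for free motion and for isotropic traps. In dimension $d\le3$, locally bounded temperature allows only Gaussians (Theorem 1). Without that bound there is a larger explicit family, which Wigner positivity would exclude (Theorem 2). The collision integral for both is Eq. (6).

## II. Classical Kinetics

We take unit charge and $\int\rho\,dx=1$. Let $E$ be an arbitrary smooth electric field, $\mathcal A$ a vector potential, and $B_{ij}=\partial_i\mathcal A_j-\partial_j\mathcal A_i$. The kinetic equation is

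$$\mathcal Tf\equiv\partial_tf+v\cdot\nabla f+(E+Bv)\cdot\nabla_vf=C,\qquad \int(1,v,|v|^2)\,C\,dv=0. \tag{2}$$

A *realization* of a smooth Schrödinger solution $\psi$ is a solution $f\ge0$ of (2) over $\{\rho>0\}$ with density $\rho$, mean velocity $u=\nabla\arg\psi-\mathcal A$ and covariance (1). It can exist only if $\sigma\ge0$. We first show that $\sigma>0$ is sufficient.

Put $D=\partial_t+u\cdot\nabla$, $K_{ij}=\partial_ju_i$ and $c=v-u$, so that $K-K^T=B$. The Madelung equations read

$$D\ln\rho=-\nabla\cdot u,\qquad Du=E+Bu-\rho^{-1}\nabla\cdot(\rho\sigma). \tag{3}$$

Two derivatives of the first one give

$$(D\sigma+K^T\sigma+\sigma K)_{ij}=\frac1{4\rho}\,\partial_l(\rho\,\partial_i\partial_ju_l). \tag{4}$$

For any $f$ with the prescribed moments, (3) says that $C=\mathcal Tf$ conserves number and momentum. By the trace of (4), it also conserves energy if $\int c|c|^2f\,dv=-\rho\Delta u/4$.

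Let $g_\kappa$ be a smooth family of positive densities on $\mathbb R$ with mean 0, variance 1 and third moment $\kappa$. Two-point laws smoothed by a Gaussian provide one. The function $f=\rho(\det\sigma)^{-1/2}\prod_ig_{\kappa_i}((\sigma^{-1/2}c)_i)$ has

$$\int c|c|^2f\,dv=\rho\,\sigma^{1/2}(\sigma_{11}\kappa_1,\dots,\sigma_{dd}\kappa_d)^T.$$

A suitable choice of the $\kappa_i$ therefore gives a realization.

When $u$ is affine in $x$, the term $C$ can be written as a fixed operator acting on $f$. Take the local Gaussian $f_0$ with $\hat f_0=\int e^{ik\cdot v}f_0\,dv=\rho\exp(ik\cdot u-k\cdot\sigma k/2)$. Then $\widehat{\mathcal Tf_0}/\hat f_0$ is cubic in $k$. Its terms of degree 0 and 1 vanish by (3), leaving

$$-\tfrac12k\cdot(D\sigma+K^T\sigma+\sigma K)k-\tfrac i2\,\sigma_{ml}\,\partial_l\sigma_{ij}\,k_ik_jk_m .$$

The quadratic term vanishes by (4). Transforming back gives $\mathcal Tf_0=-\nabla_v\cdot(\Gamma f_0)$, where

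$$\Gamma_m=\tfrac12\sigma_{ml}\,\partial_l\sigma_{ij}\left[(\sigma^{-1}c)_i(\sigma^{-1}c)_j-(\sigma^{-1})_{ij}\right]. \tag{5}$$

For a general $f$, compute $u$, $\sigma$ and $\Gamma$ from its own moments and define

$$C(f)=-\nabla_v\cdot[(\Gamma-\gamma c)f],\qquad \gamma=\frac{\int c\cdot\Gamma f\,dv}{\int|c|^2f\,dv}. \tag{6}$$

We have $\int\Gamma f\,dv=0$ and $\int c\cdot(\Gamma-\gamma c)f\,dv=0$. For $f=f_0$, parity gives $\gamma=0$. This proves the following.

**Proposition.** *In any smooth electromagnetic field, a smooth solution with $\sigma>0$ on $\{\rho>0\}$ has a realization. If $u$ is affine in $x$, then $f_0$ is a realization with collision operator (6). This operator does not contain $\hbar$, and it conserves number, momentum and energy pointwise for every smooth, rapidly decaying $f$ with invertible covariance.*

Like the mean-field force of [7], the operator (6) is a drift in velocity. We do not claim an H-theorem for it.

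## III. Nodal Set

We now study the condition $\sigma\ge0$ for

$$i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12\omega^2|x|^2\psi,\qquad x\in\mathbb R^d,\quad \omega\ge0. \tag{7}$$

The initial state $\psi_0\neq0$ is *localized* if $e^{\delta|x|}\psi_0$ and $e^{\delta|p|}\hat\psi_0$ are square integrable for some $\delta>0$. It is then a Schwartz function.

A function $\phi$ has *property (L)* if the Hessian of $\ln|\phi|$ is negative semidefinite wherever $\phi\ne0$. This property survives locally $C^2$ limits. We call $\psi$ *admissible* if $\psi_0$ is localized and $\psi(\cdot,t)$ has (L) for every $t\in\mathbb R$.

We may take $\omega=1$. For $\omega>0$ this is a rescaling. If $\phi$ is a free solution, the oscillator solution with the same initial state is [11]

$$\psi(x,t)=(\cos t)^{-d/2}e^{-i|x|^2\tan t/2}\,\phi(x/\cos t,\tan t),\qquad |t|<\pi/2,$$

and $\psi(x,t+\pi)=e^{-i\pi d/2}\psi(-x,t)$. So (L) holds at all times for one exactly when it does for the other.

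An admissible $\psi$ is real analytic in $x$ at every time. For $t\in\pi\mathbb Z$ this follows from the decay of $\hat\psi_0$. At other times it follows from the decay of $\psi_0$ and the oscillator kernel.

We shall repeatedly use this consequence of (L):

> $(*)$ If $|\phi|$ is smaller at an interior point of a segment than at both ends, then $\phi$ has a zero on the segment.

**Nodes are hyperplanes.** Let $\phi\not\equiv0$ be real analytic with (L), and let $Z$ be its zero set. Each component $U$ of $\mathbb R^d\setminus Z$ is convex. Indeed, for $x\in U$, the set of $y$ with $[x,y]\subset U$ is open. It is also closed in $U$, because $|\phi|\ge\min(|\phi(x)|,|\phi(y)|)$ on such segments.

Only finitely many components meet a given ball, since a bounded semianalytic set has finitely many components [12]. Their closures cover the ball. An open convex set is the interior of its closure, so each zero lies in at least two closures. It therefore lies on a hyperplane separating two components. Thus $Z$ is locally contained in finitely many hyperplanes.

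By analyticity, each of these hyperplanes either lies in $Z$ or meets $Z$ in a set of $(d-1)$-dimensional measure zero. Closed sets of the latter kind cannot disconnect a ball, whereas every zero borders two components. Hence $Z$ is a locally finite union of hyperplanes.

**Simple zeros move smoothly.** Let $\psi$ be admissible, and consider a zero with $\nabla\psi\ne0$. We may assume $\partial_1\psi=1$ there. Locally $\{\operatorname{Re}\psi=0\}$ is a smooth graph over $(x_2,\dots,x_d,t)$. By $(*)$, every nearby short segment in the $x_1$ direction contains a zero of $\psi$. So $\psi$ vanishes on the whole graph, which is flat at each time. Locally, therefore,

$$\psi=[\nu(t)\cdot x-r(t)]\,g(x,t), \tag{8}$$

where the unit vector $\nu$ and the number $r$ are real and smooth, and $g$ is smooth and nonzero.

**Zeros on a single hyperplane are simple.** At any zero $(x_0,t_0)$, let $q_0$ be the lowest homogeneous Taylor term in $x$, of degree $k$. By (7), with all derivatives and locally uniformly,

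$$\varepsilon^{-k}\psi(x_0+\varepsilon x,t_0+\varepsilon^2t)\to q=e^{it\Delta/2}q_0 .$$

The polynomial $q$ thus has (L) at all times.

The zeros of $q_0$ form hyperplanes. These are exactly the nodal hyperplanes of $\psi$ through $x_0$, because by $(*)$ any further one would force further zeros of $\psi$ near $x_0$. Moreover $q_0$ is constant in directions parallel to their common intersection. Indeed, on a generic such line it is a zero-free polynomial with concave log-modulus.

If $x_0$ lies on just one hyperplane, we may therefore take $q_0=x_1^k$. With $\xi_j$ the positive zeros of the probabilists' Hermite polynomial $He_k$,

$$|q(x_1,1)|^2=x_1^{2\epsilon}\prod_j(x_1^4+\xi_j^4),\qquad \epsilon=k\bmod2 .$$

For even $k\ge2$ this has no zeros and grows at both ends, contrary to (L). For odd $k\ge3$,

$$x_1^2\,\partial_1^2\ln|q|=-1+\sum_j\frac{6y_j-2y_j^2}{(1+y_j)^2},\qquad y_j=x_1^4/\xi_j^4 .$$

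When the largest $y_j$ equals $3/5$, its term is $9/8$ and the others are positive. This also contradicts (L). Hence $k=1$. The argument applies equally with $q$ in place of $\psi$, and so does (8).

**There are no vortices.** Let $\Omega=\{(x,t):(\psi,\nabla\psi)\ne0\}$. By (8), $\psi/\bar\psi$ extends smoothly to $\Omega$. Each slice $\Omega_t$ is the complement of the pairwise intersections of the nodal hyperplanes. It is connected, and its first homology is generated by small circles around generic points of these intersections.

At such a point $q$ depends on two space variables. Each nodal line of $q_0$ continues as in (8). Homogeneity of $q$ gives $t\dot\nu=0$ and $2t\dot r=r$, so by smoothness $\nu$ is constant and $r=0$.

Thus $q$ vanishes on a fixed line. Its even part under reflection in that line solves the free equation with zero Cauchy data on the line, and so vanishes. Consequently $q_0/\bar q_0$ is reflection invariant and has winding number zero on the unit circle. After cancelling the common linear factors, the rescaled $\psi/\bar\psi$ converges uniformly to it there, and also has winding number zero.

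It follows that $\psi/\bar\psi=e^{2iS}$ with $S$ continuous on each $\Omega_t$. A path in $\Omega_t$ remains in the neighboring slices. Hence $S$ can be chosen jointly continuous on short time intervals, and then patched along the time axis. We obtain a smooth real function $S$ on the connected set $\Omega$ such that $e^{-iS}\psi$ is real.

Finally, $\{x\}\times\mathbb R\subset\Omega$ for almost every $x$. Countably many families (8) contain all nodal hyperplanes. Their transverse pairwise intersections have dimension $d-1$ in space-time, and so project to a null set in $\mathbb R^d$.

## IV. Phase Circulation

**Quantization of the thermal energy.** Since $\psi/\bar\psi$ has period $2\pi$,

$$S(x,t+2\pi)=S(x,t)-2\pi w$$

for a single constant $w$ with $2w\in\mathbb Z$. Write avg for the mean over a period, and put $j=\rho u$ and $\theta=S+wt$.

We test the continuity equation against the periodic function $R\tanh(\theta/R)\,\eta(\rho/\varepsilon)$, where $\eta$ is smooth, zero on $[0,1]$ and one on $[2,\infty)$. We have $|\rho\,\partial_t\rho+j\cdot\nabla\rho|\le\rho(|\partial_t\rho|+2|\nabla\psi|^2)$, so the term containing $\eta'$ tends to zero with $\varepsilon$. Letting $R\to\infty$ afterwards gives

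$$w+\operatorname{avg}\int\left[\operatorname{Im}(\bar\psi\,\partial_t\psi)+\rho|u|^2\right]dx=0 .$$

The first term in brackets integrates to minus the energy. By the virial theorem the energy equals $\operatorname{avg}\int|\nabla\psi|^2$. Since $\rho\operatorname{tr}\sigma=|\nabla\sqrt\rho|^2-\Delta\rho/4$, we find

$$w=\operatorname{avg}\int(|\nabla\psi|^2-\rho|u|^2)\,dx=\operatorname{avg}\int\rho\operatorname{tr}\sigma\,dx . \tag{9}$$

The mean internal energy of the gas, identified with Fisher information in [3], is therefore quantized. For Hermite–Gauss beams, (9) is the known relation between Gouy phase and momentum spread [13].

**Counting zeros in complex time.** Put $W=w-d/2$ and write $\psi(x,t)=e^{-idt/2}\Phi(x,e^{-it})$. The Hermite expansion shows that $\Phi(x,z)$ is holomorphic for $|z|<1$ and continuous for $|z|\le1$.

Fix $x$ with $\{x\}\times\mathbb R\subset\Omega$ and $\Phi(x,\cdot)\not\equiv0$. On $z=e^{i\tau}$, the function $\Phi$ is a real multiple of $e^{i(W\tau+\vartheta(\tau))}$, with $\vartheta$ smooth and periodic. Choose $h$ holomorphic in the disc with boundary values $\operatorname{Im}h=\vartheta$. Then $g=e^{-h}\Phi$ satisfies $g=z^{2W}\bar g$ on the circle. Comparing Fourier coefficients, $g$ is a polynomial with $g(z)=z^{2W}\overline{g(1/\bar z)}$. Hence $\Phi(x,\cdot)$ has at most $W$ zeros in the open disc.

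Mehler's formula reads

$$\Phi(x,z)=[\pi(1-z^2)]^{-d/2}\int\exp\left[-\frac{(1+z^2)(|x|^2+|y|^2)-4z\,x\cdot y}{2(1-z^2)}\right]\psi_0(y)\,dy .$$

Given $\xi\in\mathbb R^d$, choose points $x_R$ with $\{x_R\}\times\mathbb R\subset\Omega$ and $x_R/R\to\xi$. Then $e^{|x_R|^2/2}\Phi(x_R,\zeta/R)\to F(\zeta\xi)$ locally uniformly in $\zeta\in\mathbb C$, where

$$F(\eta)=\pi^{-d/2}\int e^{-\eta\cdot\eta+2\eta\cdot y-|y|^2/2}\psi_0(y)\,dy . \tag{10}$$

This is a rescaled Bargmann transform, a nonzero entire function of order at most two. By Hurwitz's theorem, $F_\xi(\zeta)=F(\zeta\xi)$ either vanishes identically or has at most $W$ zeros.

**Reduction to polynomials.** As in Hudson's argument [8] and in the theory of the stellar rank [14], we apply Hadamard's factorization. It gives $\alpha F_\xi'=\beta F_\xi$ with polynomials $(\alpha,\beta)\ne0$ in $\zeta$ of degree at most $W+1$.

This is a linear system for finitely many coefficients, and its entries are polynomials in $\xi$. Its maximal minors vanish for real $\xi$, hence identically. It therefore has a nonzero solution polynomial in $\xi$, and necessarily $\alpha\not\equiv0$. Fixing a generic $\zeta$, we get polynomials $\alpha_1\not\equiv0$ and $\beta_1$ with

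$$\alpha_1(\eta)\,\eta\cdot\nabla F=\beta_1(\eta)F\quad\text{on }\mathbb C^d .$$

If $F(\eta)=0$ and $\alpha_1(\eta)\ne0$, uniqueness for this equation along the line $\mathbb C\eta$ makes $F$ vanish on that line. The lowest homogeneous term $F_*$ of $F$ then vanishes at $\eta$. So the zeros of $F$ lie in the algebraic set $\alpha_1F_*=0$.

Irreducible algebraic hypersurfaces are analytically irreducible. Dividing $F$ by suitable powers of their equations gives $F=P_1e^Q$, with $P_1$ a polynomial and $Q$ entire. Restriction to lines through the origin shows that $Q$ has degree at most two and that $\deg P_1\le W$.

For imaginary $\eta$, (10) is a Fourier transform. A polynomial times the exponential of a quadratic is square integrable only if the quadratic part has negative definite real part. Fourier inversion thus yields

$$\psi_0=P(x)\,e^{-x\cdot Ax/2+b\cdot x},\qquad A=A^T,\quad\operatorname{Re}A>0,\qquad n:=\deg P\le w-\frac d2 . \tag{11}$$

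Translations and boosts preserve admissibility and (9), so we take $b=0$. Put

$$Y=\cos t+iA\sin t,\qquad iA(t)=\dot YY^{-1},\qquad G=(\det Y)^{-1/2}e^{-x\cdot A(t)x/2}.$$

Then $\psi=P(x,t)G$, where $P(\cdot,t)$ has degree $n$ and

$$\partial_tP=\tfrac i2\Delta P-iA(t)x\cdot\nabla P . \tag{12}$$

The matrix $Z=(1-A)(1+A)^{-1}$ has spectral radius less than one, and $A(t)=(1-Ze^{-2it})(1+Ze^{-2it})^{-1}$. Expanding in powers of $e^{-2it}$ gives

$$\operatorname{avg}\operatorname{tr}\operatorname{Re}A(t)=d . \tag{13}$$

## V. Evolutions without Nodes

Equations (9) and (11) say that a polynomial of high degree requires a hot gas. We now show that log-concavity limits the temperature.

**A curvature bound.** Let $p$ be a complex polynomial of degree at most $n$, with $n\ge1$ and no real zeros. Suppose that $V(s)=s^2/2-\ln|p(s)|$ is convex. We claim that

$$V''<1+\frac{2n}3 . \tag{14}$$

Since $V''\to1$ at infinity, we may assume that $M=\sup V''>1$, so the supremum is attained. Translate and add an affine function to arrange $V(0)=V'(0)=0$ and $V''(0)=M$. Then $e^{-2V}$ is a polynomial of degree at most $2n$ times $e^{-(s-s_0)^2}$, for some real $s_0$. The same is true of $2V'e^{-2V}/s$, which is nonnegative by convexity.

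A nonnegative polynomial is the squared modulus of a polynomial. Hence $2V'e^{-2V}/s=|\phi(s)|^2$, where $\phi$ is a combination of the orthonormal Hermite functions $h_0,\dots,h_n$ centered at $s_0$. By Cauchy–Schwarz,

$$2M=|\phi(0)|^2\le k_n\|\phi\|^2,\qquad k_n=\sup_s\sum_{l=0}^nh_l(s)^2 .$$

From $V\le Ms^2/2$ we have $1/|s|\le\sqrt{M/2V}$. Using $V$ as the variable on each half-line,

$$\|\phi\|^2\le4\int_0^\infty e^{-2V}\sqrt{M/2V}\,dV=2\sqrt{\pi M}.$$

Therefore $M\le\pi k_n^2$.

To estimate $k_n$, put $m=n+1$ and $\mathcal E=h_m'^2+(2m+1-s^2)h_m^2$. The Christoffel–Darboux formula gives $2\sum_{l\le n}h_l^2=\mathcal E-h_m^2$. The Hermite equation gives $\mathcal E'=-2sh_m^2$. Hence $k_n\le\mathcal E(0)/2$.

For even $l$, we have $\sqrt\pi\,h_l(0)^2=c_l=2^{-l}\binom l{l/2}$, and the Wallis inequality [15] states that $c_l^2<4/[\pi(2l+1)]$. For even $m$ this gives

$$\pi k_n^2\le\tfrac14(2m+1)^2c_m^2<\frac{2m+1}\pi .$$

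For odd $m\ge3$, we use $h_m'(0)^2=2m\,h_{m-1}(0)^2$ and obtain

$$\pi k_n^2\le m^2c_{m-1}^2<\frac{4m^2}{\pi(2m-1)}\le\frac{36}{35}\,\frac{2m+1}\pi .$$

Since $36/(35\pi)<1/3$ and $2m+1=2n+3$, the bound (14) follows.

**Rigidity.** Let $\psi$ be admissible and without nodes, and suppose $n\ge1$. Apply (14), after rescaling, to every line with unit direction $e$. This gives $e\cdot\sigma e<\tfrac12(1+2n/3)\,e\cdot\operatorname{Re}A(t)e$. By (9), (11) and (13),

$$n+\frac d2\le w<\frac d2+\frac{nd}3 .$$

This is impossible for $d\le3$. So $n=0$ and $\psi$ is Gaussian.

Localization need not be assumed here. Suppose only that $\psi$ is square integrable and that $\rho$ is log-concave at each time. Then $|\hat\psi_0|^2$ is log-concave too. For $\omega=1$ it is the density at $t=\pi/2$, and for $\omega=0$ it is the $L^1$ limit of $t^d\rho(tp,t)$. Integrable log-concave functions decay exponentially, so $\psi$ is admissible. The set $\{\rho>0\}$ is convex, and dense by analyticity, so there are no nodes.

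We say that the temperature is *locally bounded* if, at each time, $\operatorname{tr}\sigma$ is bounded on bounded subsets of $\{\rho>0\}$. If also $\sigma\ge0$, then (1) prevents $\ln\rho$ from reaching $-\infty$ along a segment. Thus $\rho$ is positive and log-concave. Gaussians themselves are covered by the Proposition, and we arrive at the first main result.

**Theorem 1.** *Let $d\le3$. A nonzero square-integrable solution of (7) has a log-concave density for all $t\in\mathbb R$ if and only if it is Gaussian. In particular, a smooth square-integrable solution has a realization of locally bounded temperature if and only if it is Gaussian.*

## VI. Evolutions with Nodes

We return to an admissible $\psi=PG$ in any dimension. Suppose the $x_1$ axis is an eigendirection of $A$ with eigenvalue $a$. Put

$$y=\frac{\cos t+ia\sin t}{\sqrt{\operatorname{Re}a}},\qquad\varphi=\arg y,\qquad\xi=\frac{x_1}{|y|}.$$

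Then $\dot\varphi=|y|^{-2}$, and $\varphi$ increases by $2\pi$ in a period. The functions $e^{-il\varphi}H_l(\xi)$ solve (12). With $G_1$ the Gaussian factor in $x_1$, we can expand

$$\psi=G_1\sum_{l\le L}e^{-il\varphi}H_l(\xi)\,\chi_l(x',t),\qquad\chi_L\ne0, \tag{15}$$

where the $\chi_l$ solve (7) in the remaining variables.

**Nodal hyperplanes do not rotate.** Take a family (8), shifting time so that it is defined near $t=0$. By (12), the top-degree part of $P(x,t)$ is $P_n(Y^{-1}x)$, where $P_n$ is that of $P(x,0)$. It has the factor $\nu(t)\cdot x$. Since $P_n$ has finitely many linear factors, $Y\nu(t)=\lambda(t)\nu(0)$ for a complex scalar $\lambda(t)$.

Taking imaginary parts gives $\sin t\,(\operatorname{Re}A)\nu(t)=\operatorname{Im}\lambda(t)\,\nu(0)$. So $\nu$ is constant, and it is then a real eigenvector of $A$.

**They lie at fixed $\xi$.** Use (15) along $\nu$, and let the hyperplane be $\xi=\xi(t)$. Taking the scalar product in $x'$ with $\chi_L$ gives

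$$\sum_l\gamma_l\,z^{L-l}H_l(\xi)=0\quad\text{at }(\xi,z)=(\xi(t),e^{i\varphi(t)}),$$

with constants $\gamma_l$ and $\gamma_L\ne0$. On this algebraic curve, $\xi$ is bounded for $|z|\le1$.

An irreducible component containing infinitely many of the displayed points is invariant under $(\xi,z)\mapsto(\bar\xi,1/\bar z)$, since this map fixes those points. So $\xi$ is bounded on the whole component, and hence constant there. By continuity, $\xi(t)$ is a constant $\xi_0$. Pairing (15) with each $\chi_l$, and using the independence of the functions $e^{-il\varphi}$, we get $H_l(\xi_0)=0$ whenever $\chi_l\ne0$. In particular the hyperplane is nodal at all times.

Schur proved that $He_l$ for even $l\ge4$, and $He_l(x)/x$ for odd $l\ge3$, are irreducible over $\mathbb Q$ [16]. Also, $He_2$ has rational zeros, and consecutive Hermite polynomials are coprime. It follows that distinct Hermite polynomials share no nonzero root. This leaves two possibilities.

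1. If $\xi_0\ne0$, the sum (15) has one term. A Hermite–Gauss factor splits off, and the other factor is admissible in dimension $d-1$.
2. If $\xi_0=0$, only odd $l$ occur. Then $\psi$ is odd under reflection in the hyperplane.

**Envelopes with principal axes.** Suppose $A$ is diagonal in a real orthonormal basis. For each axis put $p=-i\partial$ and $K=\operatorname{Re}(\dot y/y)$, and introduce the invariant annihilation operator $b=i(yp-\dot yx)/\sqrt2$ [17]. Then

$$(p-Kx)^2=\dot\varphi\left[b^\dagger b+\tfrac12-\tfrac12\left(e^{-2i\varphi}b^2+e^{2i\varphi}b^{\dagger2}\right)\right].$$

The expectations of $b^2$ and $b^\dagger b$ are constant, so the oscillating terms average to zero. Let $N=\sum b^\dagger b$. Summing over the axes and using (9),

$$\langle N\rangle+\frac d2=\operatorname{avg}\|(p-Kx)\psi\|^2=w+\operatorname{avg}\int\rho\,|u-Kx|^2dx . \tag{16}$$

The operator $N$ counts the total Hermite degree, so $\langle N\rangle\le n$. But (11) gives $w\ge n+d/2$. Hence $N\psi=n\psi$ and $u=Kx$.

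The first equality says that $\psi$ is orthogonal to $QG$ for every polynomial $Q$ of degree less than $n$. The second says that $\psi$ and $G$ have the same phase gradient. So $P$ is a constant multiple of a real polynomial.

**Classification.** Split off all factors of type 1, and call what remains $\psi=PG$ again. Its nodal hyperplanes pass through the origin and are permuted by the reflections in them. They are therefore the mirrors of a finite reflection group. Their normals are eigenvectors of $A$, so $A$ commutes with the group. Nonorthogonal normals have equal eigenvalues, so $A$ has principal axes on the span of the normals.

Let $J$ be the product of the linear forms defining the mirrors. The polynomial $P/J$ is invariant under the group and has no zeros off the mirrors. If $A$ has principal axes on the whole space, we may take $P/J$ real, and it then has one sign. So $\langle JG,PG\rangle\ne0$. This forces $\deg J\ge n$, and hence $P\propto J$.

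Principal axes exist whenever the span of the normals has codimension at most one. They also exist when $\psi_0$ is real, because $A$ is then real. If there are no mirrors and $d\le3$, Theorem 1 applies instead. For $d\le3$, the only case left is that of exactly one nodal plane in three dimensions. In the cases covered we have found

$$\psi_0=J(x')\,e^{-x'\cdot A'x'/2}\prod_{k=1}^rH_{l_k}\!\left(\sqrt{\operatorname{Re}a_k}\,x_k\right)e^{-a_kx_k^2/2}. \tag{17}$$

Here $0\le r\le d$, $x'=(x_{r+1},\dots,x_d)$ and $\operatorname{Re}a_k>0$. The polynomial $J$ belongs to a finite reflection group, possibly trivial. The complex symmetric matrix $A'$ commutes with this group, and $\operatorname{Re}A'>0$.

Conversely, take any state (17). The polynomial $J$ is harmonic, since $\Delta J$ is odd in every mirror and has lower degree. Also $J(Y^{-1}x)$ is a multiple of $J$, so it solves (12). The state therefore keeps the form (17), and $u$ is affine. Writing its real linear factors as $\nu_k\cdot x-r_k$, we have

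$$\sigma=\tfrac12\operatorname{Re}A(t)+\tfrac12\sum_k\frac{\nu_k\nu_k^T}{(\nu_k\cdot x-r_k)^2}>0 .$$

The Proposition applies, and the second main result is proved.

**Theorem 2.** *Let $\psi$ solve (7) with localized $\psi_0$. If $\psi$ has a realization for all times, it is a polynomial times a Gaussian, and its nodes are finitely many hyperplanes with fixed normals. Assume in addition one of the following:*

- *$d\le2$;*
- *$d=3$, and the nodal set of $\psi_0$ is not a single plane;*
- *$d$ is arbitrary, and $\psi_0$ is real.*

*Then $\psi_0$ has the form (17), up to a constant factor, a rotation, a translation and a boost. Conversely, in every dimension, each such state is realized by $f_0$ with the collision operator (6).*

For real $\psi_0$, time reversal shows that a realization for $t\ge0$ is enough.

The family (17) contains the displaced squeezed number states and the Vandermonde determinant times an isotropic Gaussian. In three dimensions it contains an icosahedral packet with fifteen nodal planes. On the other hand, the free packet $\psi_0\propto\operatorname{sech}x$ starts with positive bounded temperature, but must develop a negative variance at some later time.

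**Spin.** Consider the Pauli equation for any spin in a constant magnetic field $\mathbf B$. The Zeeman term only multiplies the components along $\mathbf B$ by phases. Suppose the scalar potential plus $|\mathbf B\times x|^2/8$ equals $\omega^2|x|^2/2$. Each component then obeys (7) in the Larmor frame. This includes free motion, the planar Landau problem, and a Penning trap with $\omega_c^2=6\omega_z^2$.

Assign one species of monads to each component. Theorems 1 and 2 then apply componentwise, and (6) supplies the collisions in the laboratory frame. Density, current and momentum flux are additive over components. The total gas therefore has the full stress of the Pauli fluid, including the spin stress of Takabayasi [18].

For spin $1/2$ and $\mathbf B=0$, the vorticity of this gas is $\nabla(\rho_\uparrow/\rho)\times(u_\uparrow-u_\downarrow)$. It is nonzero for two Gaussians displaced and boosted in different directions. This gives exact nonnegative distributions for vortical flows of the kind considered in [3].

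## VII. Concluding Remarks

The passage from kinetics to quantum mechanics in [2,3] uses the moment equations but not the sign of $f$. Once that sign is imposed, free or isotropically trapped motion in physical space is very restricted. A gas of locally bounded temperature describes Gaussians only. A localized packet with a vortex line, or with a curved nodal surface, has no realization at all. No choice of collision integral changes this.

Theorem 1 also strengthens Hudson's theorem for $d\le3$. It reaches the Gaussian conclusion from log-concavity of the position densities along a single evolution, with no assumption on the sign of the Wigner function.

Some cases remain open. We have not excluded further polynomial factors when the envelope has no principal axes and either $d\ge4$, or $d=3$ with exactly one nodal plane. For spinors we required positivity of each species, which is stronger than positivity of the total stress. We have not treated the nonlinear term of [3].

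Finally, we kept the constitutive law (1). In one dimension it is forced by momentum balance on the whole line and finiteness of the energy. In higher dimensions one could add a divergence-free stress, which would define a different kinetic theory.
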